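\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lt}{lt}
\newcommand{\tExt}{\widehat{\Ext}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}_2}
\newcommand{\red}{\mathrm{red}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\mm}{/\!\!/}

\begin{document}

\title{Picard groups of $Q_k$-local $\cA(n)$-modules}
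\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Picard group of the stable category of bounded-below $Q_k$-local modules over the subalgebra $\cA(n)$ of the mod $2$ Steenrod algebra, which Yu and Bruner computed for $n=1$. We show that it is $\Z$ for $k=0$ and $\Z\oplus\Z/(2^{n+1})$ for $k=n\geq1$. For $k=1$ and $n\geq2$ it is $\Z\oplus\Z/(2^n)\oplus\Z/(2)$, the last summand being generated by the joker. When $n\geq 5$ these are the only finitely generated cases: for $1<k<n$ the group is uncountable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cA(n)$ be the subalgebra of the mod $2$ Steenrod algebra generated by $Sq^1,\dots,Sq^{2^n}$. A bounded-below $\cA(n)$-module is \emph{$Q_k$-local} if all its Margolis homology groups vanish, except possibly the one for the Milnor primitive $Q_k$. The stable category of these modules has a unit $L_k$ for the tensor product, and hence a Picard group $\Pic^{(k)}(\cA(n))$. Bruner \cite{Bruner}, building on Yu \cite{Yu}, showed that
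\[
\Pic^{(0)}(\cA(1))=\Z\qquad\text{and}\qquad\Pic^{(1)}(\cA(1))=\Z\oplus\Z/(4).
\]
In both cases every invertible module comes from the unit by suspension and algebraic loops. One would like to know the groups for all $n$, and whether this description persists.

We prove the following.
\[
\begin{array}{lll}
\Pic^{(n)}(\cA(n))=\Z\oplus\Z/(2^{n+1}) & n\geq1 & \text{(Theorem \ref{top})}\\[.5ex]
\Pic^{(0)}(\cA(n))=\Z & n\geq1 & \text{(Theorem \ref{zero})}\\[.5ex]
\Pic^{(1)}(\cA(n))=\Z\oplus\Z/(2^{n})\oplus\Z/(2) & n\geq2 & \text{(Theorem \ref{one})}\\[.5ex]
\Pic^{(k)}(\cA(n))\text{ is uncountable} & n\geq5,\ 1<k<n & \text{(Theorem \ref{wild})}
\end{array}
\]
This covers every pair $0\leq k\leq n$ with $n\geq1$ except $(n,k)=(3,2)$, $(4,2)$ and $(4,3)$, which we leave open. We do not treat localization at the operations $P^s_t$ with $s>0$.

The first line is the direct generalization of Yu's theorem, and gives a new proof of it when $n=1$. There, and in the elementary second line, suspension and loops do generate. They fail to generate in the third line, where the joker supplies an independent element of order two. In these three cases a local module is invertible exactly when its $Q_k$-homology is one dimensional, with no finite type hypothesis.

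The fourth line has a different source. We show that a product of two square-zero classes in $\Ext_{\cA(n)}(\F,\F)$ is the leading term of an unobstructed deformation of the unit (Section \ref{sec:deform}). We then find such a product, of the right degree, after inverting $h_{2,1}$ (Section \ref{sec:class}). The resulting invertible modules are non-trivial, yet agree with $L_k$ through arbitrarily high degrees.

We close with the history of the problem and of the methods. The localizations are due to Margolis \cite{Margolis}. Adams and Priddy \cite{AP} computed the global Picard group of $\cA(1)$. Bhattacharya and Ricka \cite{BhR} for $n=2$, and Pan and Yan \cite{PY} for all $n\geq2$, showed that the global group of $\cA(n)$ is generated by suspension and loops. It therefore maps onto the local groups in the first two lines above, but not onto those in the last two. Ricka \cite{Ricka} studied gluing and detection of Picard groups over intervals of Margolis operations. Adamyk \cite{Adamyk} classified the $Q_0$-local $\cA(1)$-modules of finite type. Debray, Krulewski and Pacheco-Tallaj \cite{DKP} consider the $Q_k$-local categories of $\cA(n)$-modules and explain Yu's $\Z/(4)$ through extraspecial groups. We know of no earlier calculation of the local groups for $n\geq2$.

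The periods $2^n$ and $2^{n+1}$ are those of the known periodicity classes in the cohomology of $\cA(n)$ (see \cite{Adams} and \cite{Shick}). Section \ref{sec:top} uses the Koszul resolution of Davis and Mahowald (\cite{DM}, \cite[Ch.~2]{BR}), together with a divisibility argument in the spirit of Samuel \cite{Samuel}. The $h_{2,1}$-localized cohomology of $\cA(2)$ appears in \cite{BMQ}. The leading term argument of Section \ref{sec:wild} is that of Broto and Henn \cite{BH} for Duflot's depth theorem.

\section{Recollections}

Fix $n\geq1$ and let $B=\cA(n)$. Modules are graded left modules on which operations raise degree. We also regard them as comodules over
\[
B_*=\F[\xi_1,\dots,\xi_{n+1}]/(\xi_t^{2^{n+2-t}}),\qquad \Delta\xi_m=\sum_i\xi_{m-i}^{2^i}\otimes\xi_i .
\]
We write $[M,N]$ for stable maps, $\simeq$ for stable equivalence, and $M^\red$ for the summand of $M$ left after removing free summands. A \emph{shift} of $M$ is a module $\Sigma^i\Omega^jM$. Put $\tExt^{s,t}(M,N)=[\Omega^sM,\Sigma^tN]$ and $H^*(C;M)=\Ext_C(\F,M)$. Let $d_k=2^{k+1}-1$ be the degree of $Q_k$, and let $E(n)=E[Q_0,\dots,Q_n]$, with cohomology $\F[v_0,\dots,v_n]$.

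Let $C$ be a sub-Hopf algebra of $B$, or $B\mm E[Q_n]$. If the non-zero $\xi_t^{2^s}$ in $C_*$ have degree at most $c$, and $M$ is zero below degree $b$, then the May spectral sequence gives
\begin{equation}\label{vanishing}
H^{s,t}(C;M)=0\quad\text{for }t>cs-b .
\end{equation}

The \emph{Margolis operations} of $C\subset B$ are the $P^s_t\in C$ with $s<t$. They have square zero and distinct degrees. In $B$ the lowest is $Q_0$ and the highest is $Q_n$.

\begin{theorem}\label{AM}
\begin{enumerate}
\item {\rm(\cite{AM}, \cite[Thm.~19.6]{Margolis})} A bounded-below module over a sub-Hopf algebra $C\subset B$ is free iff $H(M,q)=0$ for every Margolis operation $q$ of $C$.
\item {\rm(\cite[Ch.~21]{Margolis}, \cite{Palmieri})} For each $c$ there is a triangle $F_{\leq c}\to\F\to F_{>c}$ of bounded-below $B$-modules of finite type, with $H(F_{\leq c},q)=0$ for $|q|>c$ and $H(F_{>c},q)=0$ for $|q|\leq c$.
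\end{enumerate}
\end{theorem}

If $M$ and $N$ are bounded below and $H(M,q)=0$, then $H(M\otimes N,q)=0$, as one sees by filtering $N$ by degree. For the primitives $Q_k$ the K\"unneth formula holds.

Call a map inducing an isomorphism on $H(-,Q_k)$ a \emph{$Q_k$-equivalence}. By Theorem \ref{AM}(1), a $Q_k$-equivalence of bounded-below modules becomes a stable equivalence when tensored with a $Q_k$-local module. The module
\[
L_k=F_{\leq d_k}\otimes F_{>d_k-1}
\]
is $Q_k$-local and is joined to $\F$ by $Q_k$-equivalences. It is therefore the unit among $Q_k$-local modules, and remains so over any sub-Hopf algebra containing $Q_k$. In the extreme cases there are $Q_k$-equivalences $L_0\to\F$ and $\F\to L_n$.

\begin{defn}
Let $\Pic^{(k)}(B)$ be the group of stable classes of $Q_k$-local modules $M$ for which there is a $Q_k$-local $M'$ with $M\otimes M'\simeq L_k$. Call a $Q_k$-local module \emph{normalized} if $H(M,Q_k)$ is $\F$ in degree $0$. When $k$ is understood, let $\Theta=\Sigma^{-d_k}\Omega$.
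\end{defn}

By the K\"unneth formula, $\Pic^{(k)}(B)$ is the sum of a copy of $\Z$, generated by $\Sigma L_k$, and the subgroup of normalized invertible modules. The latter contains $\Theta L_k$.

\begin{theorem}[{\cite{Wilkerson}, \cite[Thm.~4.13]{HS}}]\label{periodic}
For some $e>0$ there is a class in $H^{e,ed_k}(B)$ which restricts to $v_k^e$ on $E[Q_k]$.
\end{theorem}

Such a class is a $Q_k$-equivalence, so it acts invertibly on $Q_k$-local modules.

\begin{lemma}\label{union}
Let $M$ be the union of submodules $0=M_0\subset M_1\subset\cdots$. Suppose that $M_{j+1}/M_j\simeq Y_j$, where the $Y_j$ are bounded below and their bottom degrees tend to infinity. Then $M^\red$ is bounded below. It has finite type if the $Y_j$ do.
\end{lemma}

\begin{proof}
The socle of $M^\red$ in degree $a$ is $[\Sigma^a\F,M]$, whose dimension is at most $\sum_j\dim[\Sigma^a\F,Y_j]$. Now embed $M^\red$ in the injective hull of its socle.
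\end{proof}

\section{$\Pic^{(n)}$}\label{sec:top}

In this section $d=d_n$ and $A=\cA(n-1)$. Since $Q_n$ is central in $B$, we have a subalgebra $A'=A\otimes E[Q_n]$.

The algebra $\Lambda=\Hom_A(B,\F)\subset B_*$ is exterior on $\epsilon_i=\xi_{n+1-i}^{2^i}$, $0\leq i\leq n$, with $\epsilon_i$ in degree $2^i-2^{n+1}$. Let $S=\F[y_0,\dots,y_n]$, where $y_i$ has the same internal degree as $\epsilon_i$ and cohomological degree $1$. With $\epsilon_{n+1}=1$ and $y_{n+1}=0$, the coactions are
\[
\psi(\epsilon_i)=\sum_j\epsilon_{i+j}\otimes\xi_j^{2^i},\qquad \psi(y_i)=\sum_jy_{i+j}\otimes\xi_j^{2^i}.
\]
Give $\cK=\Lambda\otimes S$ the derivation $\partial$ with $\partial\epsilon_i=y_i$ and $\partial y_i=0$. Then $\cK$ is a resolution of $\F$ by $B$-modules. The formulas show that $\tau=y_0^{2^n}+\epsilon_ny_1^{2^n}$ is $B$-invariant, with
\begin{equation}\label{tau}
\tau^2=y_0^{2^{n+1}},\qquad \partial\tau=y_ny_1^{2^n}.
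\end{equation}
Hence $B$ and $\partial$ act on $\cK'=\cK[y_0^{-1}]$. They preserve the ideal $\fm=(y_1,\dots,y_n)$. Let $S'=S[y_0^{-1}]$, and note that $y_i/y_0$ has positive degree for $i>0$. An \emph{equivariant} $\cK'$-module is a bigraded module with compatible, commuting actions of $B$ and $\partial$, where $\partial^2=0$.

We use the standard fact \cite{Takeuchi} that $Y\mapsto Y/\Lambda^+Y$ is an equivalence from $\Lambda$-modules with compatible $B$-action to $A$-modules, and that on invariants it gives
\begin{equation}\label{invariants}
Y^B\cong(Y/\Lambda^+Y)^A .
\end{equation}

\begin{lemma}\label{slice}
Equivariant $\cK'/\fm$-modules are equivalent to $A'$-modules. For a $B$-module $M$, the equivalence takes $(\fm^r/\fm^{r+1})\otimes M$ to $N_r\otimes M$. Here $N_0=\F$, and for $r>0$ the module $N_r$ is finite, lies in positive degrees, and has trivial $Q_n$-action.
\end{lemma}

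\begin{proof}
In $\cK'/\fm=\Lambda[y_0^{\pm1}]$ the unit $y_0$ is invariant, so a module is determined by its part in cohomological degree $0$. Both $y_0^{-1}\partial$ and $Q_n$ act on $\Lambda$ as $\partial/\partial\epsilon_0$. Giving $\partial$ on a module is thus the same as giving the square-zero operator $Q'=y_0^{-1}\partial+Q_n$, which is linear over both $\Lambda$ and $B$. Factor out $\Lambda^+$ and let $Q'$ play the part of $Q_n\in A'$.

The module $N_r$ is spanned by the monomials of length $r$ in $y_1/y_0,\dots,y_n/y_0$. Since $Q_ny_i=0$, the operator $Q'$ acts on $(\fm^r/\fm^{r+1})\otimes M$ as $1\otimes Q_n$.
\end{proof}

Now fix a normalized $Q_n$-local module $M$. It is free over $A$ by Theorem \ref{AM}.

\begin{lemma}\label{obstruction}
The generator of $H(M,Q_n)$ is represented by an $A'$-invariant element $m$. For $r>0$ we have $H^{1,0}(A';N_r\otimes M/\F m)=0$.
\end{lemma}

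\begin{proof}
Write $v=v_n\in H^{1,d}(A')$. If $Y$ is free over $A$, the Gysin sequence for $A\subset A'$ shows that $v:H^s(A';Y)\to H^{s+1}(A';Y)$ is onto for $s\geq0$ and bijective for $s\geq1$. By \eqref{vanishing}, if $N$ is zero in negative degrees then
\begin{equation}\label{gap}
H^{i,(i-1)d}(A;N)=0\quad\text{for }i\geq2,
\end{equation}
because $(i-1)d>i(2^n-1)$.

Consider the Cartan--Eilenberg spectral sequence
\[
H^*(A;H^*(E[Q_n];M))\Longrightarrow H^*(A';M)
\]
and the generator of $E_2^{0,j}$, $j>0$. For $2\leq i\leq j$ its differential $d_i$ is zero by \eqref{gap}. The last one, $d_{j+1}$, lands in a quotient of $H^{j+1,jd}(A;M^{Q_n})$, which is zero for large $j$ by \eqref{vanishing}. So the generator survives, to a class of the form $v^jm$ with $m\in M^{A'}$. This is the required $m$.

The module $Y=N_r\otimes M/\F m$ is bounded below and $Q_n$-acyclic. Hence $H^*(A';Y)=H^*(A;Y^{Q_n})$, and this is $v$-power torsion by \eqref{vanishing}. In positive cohomological degrees, the map $H^*(A';N_r)\to H^*(A';N_r\otimes M)$ is therefore the localization
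\[
H^*(A;N_r)[v]\lra H^*(A;N_r)[v^{\pm1}].
\]
It is injective, and by \eqref{gap} it is onto in bidegree $(1,0)$. The long exact sequence finishes the proof.
\end{proof}

\begin{prop}\label{line}
There is an element $\hat m\in\cK'\otimes M$ of bidegree $(0,0)$, congruent to $1\otimes m$ modulo $\Lambda^+$ and $\fm$, such that $\cL=\cK'\hat m$ is an equivariant submodule. It is free of rank one.
\end{prop}

\begin{proof}
In any element of bidegree $(0,0)$ satisfying the congruence, the coefficient of $m$ is $1$ plus a nilpotent element. Such an element is therefore part of a basis, both over $\cK'$ and over each $\cK'/\fm^r$.

We construct compatible equivariant submodules $\cL_r=\cK'\hat m_r$ of $(\cK'/\fm^r)\otimes M$. Let $\cL_1$ correspond to $\F m\subset M$ under Lemma \ref{slice}. Given $\cL_r$, let $\mathcal E$ be its preimage in $(\cK'/\fm^{r+1})\otimes M$. If $m'$ is any lift of $\hat m_r$, then $\mathcal E=\cK'm'+(\fm^r/\fm^{r+1})\otimes M$ and $\fm\mathcal E=\fm m'$. We obtain an exact sequence of equivariant $\cK'/\fm$-modules
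\[
0\lra \frac{(\fm^r/\fm^{r+1})\otimes M}{\fm^rm'}\lra\mathcal E/\fm\mathcal E\lra\cL_1\lra0 .
\]
It corresponds to an extension of $\F$ by $N_r\otimes M/\F m$, so it splits by Lemma \ref{obstruction}. The preimage in $\mathcal E$ of a complement is generated by a lift $\hat m_{r+1}$ of $\hat m_r$, and we take it for $\cL_{r+1}$.

Since $M$ is bounded below, $\fm^r\otimes M$ vanishes in any given bidegree once $r$ is large. So the $\hat m_r$ stabilize, and their limit $\hat m$ generates an equivariant submodule.
\end{proof}

\begin{prop}\label{generator}
For some $a\in\Z$, the module $\cL$ contains a $B$-invariant cycle congruent to $y_0^a\otimes m$ modulo $\Lambda^+$ and $\fm$.
\end{prop}

\begin{proof}
The algebra $B\otimes E[\partial]$ has nilpotent augmentation ideal, so $\cL$ contains a non-zero homogeneous invariant cycle $\lambda$. By \eqref{invariants} its image in $\cL/\Lambda^+\cL=S'\hat m$ is non-zero. Write the image as $f\mu$, where $\mu=y_0^a\hat m$ and $f\in S$ is not divisible by $y_0$. Unique factorization gives the following fact, which we use twice: if $c\in S'$ and $cf\in S$, then $c\in S$.

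First we show that $f$ and $\mu$ are $A$-invariant. If not, choose $h\in A$ of least positive degree with $hf\neq0$ or $h\mu\neq0$, and write $h\mu=c\mu$. By minimality,
\[
0=h(f\mu)=(hf+cf)\mu .
\]
Thus $cf=hf\in S$, so $c\in S$. But $c$ has cohomological degree $0$ and positive internal degree. Hence $c=0$ and $hf=0$, a contradiction.

By \eqref{invariants}, $f$ and $\mu$ lift uniquely to invariants $\hat f\in\cK$ and $\hat\mu\in\cL$. Then $\lambda=\hat f\hat\mu$, and $\hat\mu$ generates $\cL$. Write $\partial\hat\mu=\hat c\hat\mu$. The element $\hat c$ is invariant, and $\partial\lambda=0$ gives $\hat c\hat f=\partial\hat f\in\cK$. So the image $c\in S'$ of $\hat c$ lies in $S$. It has cohomological degree $1$ and internal degree $0$, whereas the $y_i$ have negative degree. Hence $c=0$, and $\hat c=0$ by \eqref{invariants}. Thus $\hat\mu$ is a cycle.
\end{proof}

\begin{theorem}\label{top}
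Every normalized $Q_n$-local $\cA(n)$-module is stably equivalent to some $\Theta^aL_n$, and $\Theta L_n$ has order $2^{n+1}$. Therefore $\Pic^{(n)}(\cA(n))=\Z\oplus\Z/(2^{n+1})$.
\end{theorem}

\begin{proof}
Multiply the cycle of Proposition \ref{generator} by a power of $\tau^2$, so that it lies in $\cK\otimes M$ and $a>0$. It then defines a class in $H^{a,ad}(B;M)$. Killing $\epsilon_i$ and $y_i$ for $i>0$ maps $\cK$ to the standard resolution $E[\epsilon_0]\otimes\F[y_0]$ over $E[Q_n]$. This shows that the class restricts to $v_n^a[m]\neq0$. It is thus a $Q_n$-equivalence $\Theta^a\F\to M$, and $M\simeq\Theta^aL_n$.

In the same way the cycle $\tau^2$ shows that $\Theta^{2^{n+1}}L_n\simeq L_n$. Suppose that $\Theta^{2^n}L_n\simeq L_n$. Then for each odd multiple $a>0$ of $2^n$ we have a $Q_n$-equivalence $\Theta^a\F\to L_n$. The cofiber $Y$ of $\F\to L_n$ is bounded below and $Q_n$-acyclic, so
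\[
H^{a,ad}(B;Y)=H^{a,ad}(B\mm E[Q_n];Y^{Q_n})=0
\]
for large $a$, by \eqref{vanishing}. It follows that $H^{a,ad}(B)\neq0$ for such $a$.

On the other hand, $\cK$ gives a spectral sequence from $H^*(B;\cK)=H^*(A;S)$ to $H^*(B)$, with first differential $\partial$. By \eqref{vanishing} its $E_1$-term in total bidegree $(a,ad)$ is spanned by $y_0^a$, that is, by $\tau^{a/2^n}\in\cK^B$. This is not a cycle, by \eqref{tau}. So $H^{a,ad}(B)=0$, a contradiction.
\end{proof}

\section{A descent lemma}

The next lemma will be used with $x=v_0$ in Section \ref{sec:low} and with $x=h_{2,1}$ in Section \ref{sec:class}.

\begin{lemma}\label{descent}
Let $N$ be a normal sub-Hopf algebra of $B$, let $\bar B=B\mm N$, and let $I$ be the augmentation ideal of $\bar B_*$. Suppose that $x\in H^1(N)$ is $\bar B$-invariant, and that $s_1,\dots,s_r\in H^1(N)$ satisfy
\[
\psi(s_i)\equiv s_i\otimes1+x\otimes\gamma_i\pmod{H^1(N)\otimes I^2},
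\]
where the $\gamma_i$ generate $I$. Put $S=x^{-1}H^*(N)$ and $\fa=(s_1,\dots,s_r)\subset S$.
\begin{enumerate}
\item $S$ is projective of rank $\dim\bar B$ over $S^{\bar B}$. If $Y$ is an $S$-module with compatible $\bar B$-action, then $S\otimes_{S^{\bar B}}Y^{\bar B}\cong Y$, and $Y^{\bar B}\to Y/\fa Y$ is onto.
\item There is a class $W\in H^*(B)$, restricting to a power of $x$, for which restriction induces isomorphisms
\[
W^{-1}H^*(B)\cong S^{\bar B},\qquad W^{-1}\tExt_B(M,M')\cong\bigl(x^{-1}\tExt_N(M,M')\bigr)^{\bar B}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The image of the map $S\otimes S\to S\otimes\bar B_*$, $a\otimes b\mapsto a\psi(b)$, is an $S$-subalgebra containing generators of the nilpotent ideal $S\otimes I$. So the map is onto, which says that the finite group scheme $\operatorname{Spec}\bar B_*$ acts freely on $\operatorname{Spec}S$. The quotient map is then a finite locally free torsor \cite[Exp.~V, Thm.~4.1]{SGA3}. This gives the rank, and faithfully flat descent gives the isomorphism in (1).

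Let $\int$ be the top class of $\bar B$. By the surjectivity just shown, $\int S$ generates the unit ideal of $S$. Since $S$ is integral over $S^{\bar B}$, there is a homogeneous $\sigma\in S$ with $\int\sigma=1$. Every invariant $y$ then equals $\int(\sigma y)$, so taking invariants preserves surjections of modules $Y$ as in (1). The map $\psi:S\to(S/\fa)\otimes\bar B_*$ is onto, because it is onto modulo $I$ and the $\psi(s_i)$ generate $(S/\fa)\otimes I$. So $Y\to(Y/\fa Y)\otimes\bar B_*$ is onto. Taking invariants completes (1).

Projecting the coinduced module $\bar B_*$ onto the class dual to $\int$ defines a transfer from $\Ext_N$ to $\Ext_B$, and likewise for $\tExt$. It satisfies $\tr(a\cdot\res y)=\tr(a)y$ and $\res\tr=\int$. Clearing denominators in $\sigma$ gives $\sigma'\in H^*(N)$ with $\int\sigma'=x^e$. Let $W=\tr\sigma'$, so that $\res W=x^e$. If $\res y=0$ then $Wy=0$. If $y'$ is invariant then $x^ey'=\res\tr(\sigma'y')$. This proves (2).
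\end{proof}

\section{$\Pic^{(0)}$ and $\Pic^{(1)}$}\label{sec:low}

\begin{lemma}\label{extend}
Let $C=\cA(0)$ or $\cA(1)$, and let $M$ be a bounded-below $B$-module with $M\simeq\F$ over $C$. Then there are maps $M\leftarrow M'\to\F$ of bounded-below $B$-modules which are stable equivalences over $C$.
\end{lemma}

\begin{proof}
Let $X=B\mm C$ and form the triangle $X\to\F\to U$. Thus $U=\Omega^{-1}\bar X$, where $\bar X$ begins in degree at least $2$ if $C=\cA(0)$, and at least $4$ if $C=\cA(1)$. Let $G_j$ be the fiber of $\F\to U^{\otimes j}$. Then $G_1=X$, and there are triangles
\[
G_j\lra G_{j+1}\lra X\otimes U^{\otimes j}=B\otimes_CU^{\otimes j}.
\]
Since $\F\to U$ is null over $C$, the map from the telescope $G$ of the $G_j$ to $\F$ is a stable equivalence over $C$.

Over $\cA(0)$ the reduced module $\Omega^{-j}\F$ lies in degree $-j$. Over $\cA(1)$ it begins in degree at least $-3j-3$, by \eqref{vanishing} applied to the minimal injective resolution. Hence, over $C$, the reduced parts of $U^{\otimes j}$ and $\Omega U^{\otimes j}$ begin in degrees at least $j-3$ and $j$. The first bound and Lemma \ref{union} let us take $G$ bounded below.

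An equivalence $M\to\F$ over $C$ is adjoint to a $B$-map $G_1\otimes M\to\F$. The obstruction to extending from $G_j\otimes M$ to $G_{j+1}\otimes M$ lies in $[\Omega U^{\otimes j},\F]_C$, which is zero by the second bound. We obtain a map from $M'=G\otimes M$ to $\F$. Over $C$, its composite with the equivalence $M\to G_1\otimes M\to M'$ is the equivalence we began with.
\end{proof}

\begin{theorem}\label{zero}
Every normalized $Q_0$-local $\cA(n)$-module is stably equivalent to $L_0$. Therefore $\Pic^{(0)}(\cA(n))=\Z$.
\end{theorem}

\begin{proof}
Such a module is stably equivalent to $\F$ over $\cA(0)$. Apply Lemma \ref{extend} and tensor with $L_0$.
\end{proof}

We turn to $Q_1$, so that now $\Theta=\Sigma^{-3}\Omega$. Let $P_0\subset\F[x^{\pm1}]$ be spanned by the $x^j$ with $j\geq-1$, and let $R=P_0/\F x^0$. The joker $J$ is the $\cA$-module obtained from $\Sigma^{-2}\cA/(Sq^3,Sq^4)$ by factoring out the elements of degree greater than $2$. It is stably equivalent to $\F$ over $E(1)$. We use the following results from \cite[\S\S4--7, 9]{Bruner}.
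\begin{itemize}
\item Over $\cA(1)$ we have $L_1\simeq P_0$ and $\Omega^{-1}L_0\simeq R$. The triangle $\F\to P_0\to R$ does not split, even over $E(1)$.
\item Let $M$ be a normalized $Q_1$-local module. Then $M\simeq P_0$ over $E(1)$, and $M\simeq\Theta^\beta P_0$ over $\cA(1)$ for a unique $\beta=\beta(M)\in\Z/(4)$.
\item $J\otimes P_0\simeq\Theta^2P_0$ over $\cA(1)$.
\end{itemize}

\begin{defn}
For a normalized $Q_1$-local $B$-module $M$, let $D(M)$ be the set of integers $a$ for which some stable $B$-map $M\to\Sigma^a\Omega^{-1}L_0$ is essential over $E(1)$.
\end{defn}

\begin{lemma}\label{coset}
$D(M)=-2\lambda+2^{n+1}\Z$ for a unique $\lambda=\lambda(M)\in\Z/(2^n)$. Over $\cA(1)$ there is only one non-zero stable map $P_0\to R$.
\end{lemma}

\begin{proof}
Write $\Pi_C=\tExt_C(M,L_0)$. First take $C=E(1)$. For even $a$, the only non-zero map $P_0\to\Sigma^aR$ is $x^j\mapsto\Sigma^ax^{j-a}$. It is essential, since it does not land in the radical. For odd $a$, a map is a possibly infinite sum of maps $\phi_j$, where $j$ is odd and $\phi_j$ is non-zero only on $x^j$. Each $\phi_j+\phi_{j-2}$ factors through a suspension of $E(1)$, and so the whole sum factors through a free module. Both $v_0$ and $v_1$ act invertibly. Hence $\Pi_{E(1)}$ is free over $\F[v_0^{\pm1},v_1^{\pm1}]$ on one generator, of bidegree $(1,0)$. In particular it vanishes where $t-s$ is even.

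Let $j\geq2$ and suppose that $\Pi_{E(j-1)}$ vanishes where $t-s$ is even. By the Gysin sequence, $v_j$ is onto on the even part of $\Pi_{E(j)}$. But $v_j/v_1$ is a map $M\to\Sigma^cM$ with $c>0$. Its telescope is zero because $M$ is bounded below, so the inverse limit of $\Pi_{E(j)}$ along $v_j$ is zero. The even part of $\Pi_{E(j)}$ therefore vanishes. The Gysin connecting map changes parity, so it is zero, and $\Pi_{E(j-1)}=\Pi_{E(j)}/v_j$. By induction, $\Pi_{E(1)}=\Pi_{E(n)}/(v_2,\dots,v_n)$.

Now apply Lemma \ref{descent} with $N=E(n)$, $x=v_0$ and $s_j=v_j$. Up to conjugation, the coaction is $\psi(v_j)=\sum_iv_i\otimes\xi_{j-i}^{2^{i+1}}$, so the hypothesis holds. The invariants of $S=\F[v_0^{\pm1},v_1,\dots,v_n]$ contain
\[
S_0=\F[v_0^{\pm1},v_1^{2^n},v_2^{2^{n-1}},\dots,v_n^2].
\]
Over $S_0$ the ring $S$ has a basis of $\dim\bar B$ monomials. By the rank statement these are also a basis over $S^{\bar B}$, so $S^{\bar B}=S_0$. The class $W$ acts invertibly on $L_0$. Hence $\Pi_{E(n)}=S\otimes_{S_0}\Pi_B$, and
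\[
\Pi_{E(1)}=\bigoplus_{0\leq i<2^n}v_1^i\,\Pi',
\]
where $\Pi'$ is the image of $\Pi_B$. Thus $2\Z$ is the disjoint union of the sets $D(M)+2i$, $0\leq i<2^n$, which forces $D(M)$ to be a coset of $2^{n+1}\Z$. When $n=1$ we have $\Pi_B\cong\Pi'$, which gives the last statement.
\end{proof}

\begin{theorem}\label{one}
Every normalized $Q_1$-local $\cA(n)$-module is invertible, and $(\lambda,\beta)$ maps the group of these modules isomorphically onto
\[
\{(\lambda,\beta)\in\Z/(2^n)\oplus\Z/(4)\mid\lambda\equiv\beta\bmod2\}.
\]
For $n\geq2$ it follows that $\Pic^{(1)}(\cA(n))=\Z\oplus\Z/(2^n)\oplus\Z/(2)$, with generators $\Sigma L_1$, $\Theta L_1$ and $J\otimes L_1$.
\end{theorem}

\begin{proof}
Tensoring $F_{\leq2}\to\F\to F_{>2}$ with $F_{\leq3}$ gives a triangle $L_0\to F_{\leq3}\to L_1$. It does not split over $E(1)$, so $L_1$ has invariants $(0,0)$.

Since $\Omega L_0\simeq\Sigma L_0$, applying $\Theta$ adds $(1,1)$ to the invariants. Tensoring with $J$ adds $(0,2)$, because $J\otimes L_0\simeq L_0$ by Theorem \ref{zero} and $J\simeq\F$ over $E(1)$. The module $J\otimes L_1$ is invertible, since the evaluation $J\otimes\Hom(J,\F)\to\F$ is a $Q_1$-equivalence.

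Restriction to $\cA(1)$ can only enlarge $D(M)$, and over $\cA(1)$ this set is $-2\beta+4\Z$. So $\lambda\equiv\beta\bmod2$. The elements $(1,1)$ and $(0,2)$ generate the displayed group. It remains only to show that $\lambda(M)=0$ and $\beta(M)=0$ imply $M\simeq L_1$.

Choose a map $M\to\Omega^{-1}L_0$ which is essential over $E(1)$, and let $M'$ be its fiber. Over $\cA(1)$ the map is the unique non-zero map $P_0\to R$, so $M'\simeq\F$ there. By Lemma \ref{extend}, $M'\otimes L_1\simeq L_1$. Since $M'\to M$ is a $Q_1$-equivalence, $M\simeq L_1$.
\end{proof}

\section{Deforming the unit}\label{sec:deform}

Fix $k<n$ and write $L=L_k$. Let $V$ and $g$ be classes as in Theorem \ref{periodic}, for $Q_k$ and $Q_n$ respectively, of the same cohomological degree $e$.

\begin{lemma}\label{family}
Let $z_1,z_2\in H^*(B)$ have square zero, and suppose that $\zeta=z_1z_2V^{-\ell}$ lies in $\Ext^1(\Sigma^cL,L)$. Then there is a module $X$ with a surjective, locally nilpotent map $t:X\to\Sigma^cX$ such that $X_1=\Ker t$ is stably equivalent to $L$, and the extension $X_2=\Ker t^2$ of $\Sigma^cX_1$ by $X_1$ has class $\zeta$.
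\end{lemma}

\begin{proof}
The cobar complex $\mathcal C$ of $B_*$ has a $\smile_1$-product satisfying the Hirsch formula $(ab)\smile_1c=a(b\smile_1c)+(a\smile_1c)b$ \cite{Kad}. Let $a_1$ be a cocycle representing $z_1$ or $z_2$. Choose $a_2$ with $da_2=a_1^2$, and put
\[
a_3=a_2\smile_1a_1+a_1\smile_1(a_1\smile_1a_1).
\]
Then $da_3=a_1a_2+a_2a_1$. So each $z_i$ gives a map of differential algebras $F\to\mathcal C$, where $F$ is free on $a_1,a_2,a_3$ with $da_j=\sum_ia_ia_{j-i}$.

Give $a_j$ weight $j$. The algebra $F$ is the cobar complex computing $\Ext_{\F[x]/(x^4)}(\F,\F)$. Its cohomology is therefore spanned by classes whose word length and weight are $(2i,4i)$ or $(2i+1,4i+1)$. It follows that the cohomology of $F\otimes F$ in weight $(j,j)$ has total length $j$ or $j+1$, and never $j+2$.

Starting from $x_1=a_1\otimes a_1$, we can now choose $x_j\in F\otimes F$, of weight $(j,j)$ and length $j+1$, with
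\begin{equation}\label{MC}
dx_j=\sum_{0<i<j}x_ix_{j-i}.
\end{equation}
Indeed, by induction the right side is a cocycle of length $j+2$.

Let $\mathcal I$ be the injective cobar resolution of $\F$, on which $\mathcal C$ acts. Let $T_L$ be a complete resolution of $L$, with a chain map $v$ representing $V^{-\ell}$. Since $\mathcal I$ is the unit for the tensor product of complexes of injectives (as in \cite[\S5]{BK}), $T=\mathcal I\otimes\mathcal I\otimes T_L$ is again a complete resolution of $L$. Using $z_1$ on the first factor and $z_2$ on the second, $x_j\otimes v^j$ acts as a map $\Sigma^{jc}T\to T$ of cohomological degree $1$. For $j=1$ it represents $\zeta$.

On $\bigoplus_{i\geq0}\Sigma^{ic}T$ let $t$ lower the index $i$ by one. By \eqref{MC}, $d+\sum_j(x_j\otimes v^j)t^j$ is a differential commuting with $t$. The resulting complex is acyclic, being filtered by copies of $T$. Take for $X$ its cycles in cohomological degree $0$.
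\end{proof}

We next substitute a self-map of $L$ for the parameter $t$. Let $u=(g/V)^b$ with $b>0$, and suppose that its degree is the $c$ of Lemma \ref{family}, so that $u:L\to\Sigma^cL$. Note that $c>d_k$ if $eb\geq 1$, since $d_n-d_k>d_k$.

Add to $L$ the free modules $\Sigma^{jc}P$, $j\geq1$, where $P$ is its projective cover. We may then represent $u$ by a surjection, while $L$ remains bounded below and of finite type. The map $u$ is locally nilpotent. Put $C_j=\Ker u^j$, and let $\delta$ be the class of the extension $C_2$ of $\Sigma^cC_1$ by $C_1$.

\begin{prop}\label{twist}
There is an invertible $Q_k$-local module $M$ with the following properties.
\begin{enumerate}
\item $M$ and its inverse have finite type.
\item There is a triangle $C_1\to M\to\Sigma^cM$.
\item $M\otimes C_2$ is stably the extension of $\Sigma^cC_1$ by $C_1$ with class $\delta+\zeta$.
\end{enumerate}
\end{prop}

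\begin{proof}
Let $M$ be the kernel of $t+u:X\otimes L\to\Sigma^cX\otimes L$. This map is onto, since $t$ is onto and $u$ is locally nilpotent. On $M$ the maps $t$ and $u$ agree, and they are onto by the snake lemma. Let $M_j=\Ker(t^j|M)$. Then $M_1=X_1\otimes C_1\simeq C_1$, which gives (2). By Lemma \ref{union}, $M$ is stably a $Q_k$-local module of finite type.

The $Q_k$-homology of $X$ has one class in each degree $jc$, $j\geq0$, because $c>d_k$. On it $t$ is onto, while $u$ is zero on $H(L,Q_k)$. Hence $M$ is normalized.

An element of $M_2$ lies in $X_2\otimes C_2$ and is killed by $tu$. It is thus a sum $y'+y''$, with $y'\in X_2\otimes C_1$, $y''\in X_1\otimes C_2$ and $ty'=uy''$. So $M_2$ is the Baer sum of these two extensions, and has class $\zeta+\delta$.

To deduce (3), consider the exact sequence
\[
0\lra M\otimes L\lra X\otimes L\otimes L\lra\Sigma^cX\otimes L\otimes L\lra0 .
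\]
Let $u_1$ and $u_2$ be $u$ acting on the two copies of $L$. Both represent the action of $(g/V)^b$ on $L\otimes L$, so $u_1+u_2$ is stably zero on the last two terms. Its square $u_1^2+u_2^2$ is then stably zero on $M\otimes L$. Comparing the fibers of $u_2^2$ and $u_1^2$ gives $M\otimes C_2\simeq M_2\otimes L\simeq M_2$.

It remains to find an inverse. Let $M'=L\otimes\Hom(M,L)$, where $\Hom$ denotes graded $\F$-linear maps. The evaluation $M'\otimes M\to L\otimes L$ is a $Q_k$-equivalence. So it suffices to show that $M'$ is stably a $Q_k$-local module of finite type. Filter the first factor $L$ by the $C_{2j}$. By Lemma \ref{union}, we need only prove the same for $C_2\otimes\Hom(M,L)$.

Now $C_2$ is $L$ tensored with the fiber of $g^{2b}$, a finite module which is self-dual up to a shift. So $C_2\otimes\Hom(M,L)$ is a shift of $L\otimes\Hom(M\otimes C_2,L)$. By (3) it is built from four shifts of $L\otimes\Hom(L,L)$, and we claim that this last module is $L$.

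Since $F_{\leq i}\otimes F_{>i}\simeq0$, the triangles of Theorem \ref{AM} are idempotent. Hence, for all modules $Y$ and $Y'$ \cite[Thm.~3.5]{BF},
\[
\Hom(F_{\leq i}\otimes Y,F_{>i}\otimes Y')\simeq0,\qquad F_{\leq i}\otimes\Hom(F_{>i},Y')\simeq0 .
\]
The first formula, with $i=d_k-1$, gives $\Hom(L,L)\simeq\Hom(F_{\leq d_k},L)$. The second, with $i=d_k$, gives $L\otimes\Hom(F_{\leq d_k},L)\simeq L\otimes L\simeq L$.
\end{proof}

\section{Inverting $h_{2,1}$}\label{sec:class}

Assume from now on that $n\geq5$. Let $N$ be the normal sub-Hopf algebra of $B$ with
\[
N_*=B_*/(\xi_1,\xi_2^8,\xi_3^8,\dots).
\]
The dual of $\bar B=B\mm N$ is generated by $\xi_1,\xi_2^8,\dots,\xi_{n-2}^8$. In $N_*$ the elements $\xi_2$, $\xi_3$, $\xi_t^2$ and $\xi_t^4$ are primitive, while for $t\geq2$ the reduced coproduct of $\xi_{t+2}$ is $\xi_t^4\otimes\xi_2$. In $H^1(N)$ put
\[
v_1=[\xi_2],\quad v_2=[\xi_3],\quad h_{t,1}=[\xi_t^2],\quad w=h_{2,1},\quad\eta_t=[\xi_t^4].
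\]
Let $S=w^{-1}H^*(N)$, and give a class of bidegree $(s,t)$ the \emph{weight} $t-6s$. Thus $w$ has weight $0$.

Conjugation is given on the generators of $N_*$ by
\begin{equation}\label{conj}
\xi_m\longmapsto\sum_{a+b+c=m}\xi_b^{2^c}\otimes\bar\xi_a^{\,2^{b+c}}\xi_c ,
\end{equation}
where $\bar\xi_a$ is the conjugate of $\xi_a$. Hence $v_1$ and $w$ are $\bar B$-invariant. Modulo $I^2$ we have
\[
\psi(v_2)\equiv v_2\otimes1+w\otimes\xi_1,\qquad \psi(h_{t,1})\equiv h_{t,1}\otimes1+w\otimes\xi_{t-2}^8\quad(4\leq t\leq n).
\]
So Lemma \ref{descent} applies with $x=w$ and $\fa=(v_2,h_{4,1},\dots,h_{n,1})$. We obtain a class $W$ with $W^{-1}H^*(B)=S^{\bar B}$.

To describe $S$, let $C\subset N$ be the sub-Hopf algebra dual to $\F[\xi_2,\xi_4]/(\xi_2^8,\xi_4^2)$. For $3\leq t\leq n-1$ let $Y_t$ be the $C$-module with basis $y_t,\eta_t$ and $\psi(y_t)=y_t\otimes1+\eta_t\otimes\xi_2$. Here $y_t$ has the bidegree of $[\xi_{t+2}]$. Let $Y$ be the sum of the $Y_t$ and the trivial module with basis $v_2,h_{3,1},\dots,h_{n,1}$.

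\begin{lemma}\label{smash}
$H^*(N)\cong H^*(C;\Sym Y)$ as algebras.
\end{lemma}

\begin{proof}
Let $U$ be the subalgebra generated by the $P^s_t\in N$ with $t\geq3$, omitting $P^0_4$. It is an exterior algebra. By \eqref{conj}, conjugation by $C$ sends $\xi_{t+2}$ to $\xi_{t+2}\otimes1+\xi_t^4\otimes\xi_2$ for $t\geq3$. So $C$ acts linearly on the generators of $U$, and $H^*(U)=\Sym Y$. Thus $N$ is the smash product of $U$ and $C$.

Grade $N$ by putting $C$ in degree $0$ and the generators of $U$ in degree $1$. In the multiplicative spectral sequence $H^p(C;\Sym^qY)\Rightarrow H^{p+q}(N)$, the row $q$ lies in degree $q$ for this grading. There can be no differentials and no extensions.
\end{proof}

We use the Steenrod operations in the cohomology of a cocommutative Hopf algebra, with the Cartan formula and Kudo's transgression theorem \cite{May}.

\begin{lemma}\label{C}
In $w^{-1}H^*(C)$ we have $\eta_2\neq0$, and every $v_1$-power torsion class is killed by $v_1$. Moreover $v_1\eta_2=0$ in $H^*(C)$.
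\end{lemma}

\begin{proof}
Use the spectral sequence of the central subalgebra $E[Q_3]\subset C$. It has $E_2=\F[v_1,w,\eta_2,y]$, where $y=[\xi_4]$, and $d_2y=v_1\eta_2$. By Kudo's theorem, $d_3y^2=w\eta_2^2$ and $d_5y^4=\eta_2^5$. After inverting $w$, the $E_4$-term is free over $\F[w^{\pm1},y^4]$ on
\[
\eta_2,\qquad v_1^i\ \ (i\geq0),\qquad v_1^iy^2\ \ (i\geq1).
\]
Since $\eta_2^5=0$ there, $y^4$ survives and $E_4=E_\infty$. The leading term of a $v_1$-power torsion class must be a multiple of $\eta_2$. By induction on the filtration, the class itself is a multiple of $\eta_2$.
\end{proof}

\begin{lemma}\label{squares}
Every element of $\Ann(v_1^2)\subset S$ has square zero. The quotient map $\Sym^4Y_t\to\F y_t^4$ induces an isomorphism on $w^{-1}H^*(C;-)$.
\end{lemma}

\begin{proof}
The extension $Y_t$ has class $v_1$, and its module of squares $\Phi Y_t$ has class $w$. So for any $C$-module $M$, the group $H^*(C;Y_t\otimes M)$ is killed by $v_1^2$, and $H^*(C;\Phi Y_t\otimes M)$ is killed by $w^2$. For odd $i$ we have $\Sym^iY_t\cong Y_t\otimes\Phi\Sym^{(i-1)/2}Y_t$. Hence $Y_t$ is a tensor factor when $i$ is odd, and so is $\Phi Y_t$ when $i\equiv3\bmod4$.

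Multiplication by $\eta_t$ gives exact sequences
\[
0\lra\Sym^{i-1}Y_t\lra\Sym^iY_t\lra\F y_t^i\lra0 .
\]
Taking $i\equiv0$ and $i\equiv3\bmod4$, we see that an even symmetric power, as a tensor factor of the coefficients, only shifts the grading of $w^{-1}H^*(C;-)$. The case $i=4$ is the second assertion. Thus $S$ is a sum of modules killed by $v_1^2$ and regraded copies of $w^{-1}H^*(C)$. By Lemma \ref{C}, all $v_1$-power torsion in $S$ is killed by $v_1^2$.

Let $x\in\Ann(v_1^2)$. After multiplying by a power of $w$, we may suppose that $x\in H^s(N)$ and that $v_1^2x=0$ there. Since $Sq^0v_1=w$, the Cartan formula gives
\[
0=Sq^s(v_1^2x)=w^2x^2+v_1^4\,Sq^{s-2}x .
\]
Multiplying by $v_1^2$ shows that $Sq^{s-2}x$ is $v_1$-power torsion. So the last term is zero in $S$, and $x^2=0$.
\end{proof}

\begin{prop}\label{class}
For each $j\geq0$ there are homogeneous classes $z_1,z_2\in W^{-1}H^*(B)$ of square zero whose product is non-zero and has weight $338+8j$.
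\end{prop}

\begin{proof}
Since $n\geq5$, both $Y_3$ and $Y_4$ occur in $Y$. We use three classes in $S$.
\begin{itemize}
\item As $v_1\eta_2=0$, there is a class $\omega\in H^1(C;Y_3)$ which maps to $\eta_2y_3$ modulo $\eta_3$. It has weight $6+25=31$.
\item The invariant $\omega'=\eta_3y_4+y_3\eta_4\in H^0(C;Y_3\otimes Y_4)$ has weight $22+57=79$.
\item By Lemma \ref{squares} there is a class $\kappa\in w^{-1}H^*(C;\Sym^4Y_4)$ which maps to $y_4^4$. It has weight $228$.
\end{itemize}
The class $h_{3,1}$ has weight $8$. Both $\omega$ and $\omega'$ lie in $\Ann(v_1^2)$, and this ideal is $\bar B$-stable because $v_1$ is invariant. By Lemma \ref{descent}(1) it contains invariant elements
\[
z_1\equiv\omega,\qquad z_2\equiv\omega'\kappa\,h_{3,1}^j\pmod{\fa}.
\]
They have square zero by Lemma \ref{squares}.

Taking the coefficient of $y_3\eta_3y_4^5h_{3,1}^j$ is a $C$-module map $\Sym Y\to\F$. The induced map $S\to w^{-1}H^*(C)$ kills $\fa$. Modulo $\eta_4$, the product $\omega\omega'\kappa h_{3,1}^j$ is $\omega\eta_3y_4^5h_{3,1}^j$. So the map sends $z_1z_2$ to $\eta_2$, which is non-zero by Lemma \ref{C}.
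\end{proof}

\section{$\Pic^{(k)}$ for $1<k<n$}\label{sec:wild}

\begin{theorem}\label{wild}
If $n\geq5$ and $1<k<n$, then $\Pic^{(k)}(\cA(n))$ is uncountable. In fact, uncountably many of its elements have finite type.
\end{theorem}

Write $L=L_k$, $d=d_k$ and $d'=d_n$, so that $6<d<d'$. Replacing $V$, $g$ and $W$ by powers, we give them a common cohomological degree $e$.

Since $344$ is divisible by $8$, we can choose $j\geq0$ and $\ell$ with $344+8j=\ell e(d-6)$. Take $z=z_1z_2$ from Proposition \ref{class}. Multiply $z_2$ by a power of the invariant unit $w$ so that $z$ has cohomological degree $1+\ell e$. Its internal degree is then $\ell ed$, so $zV^{-\ell}$ has bidegree $(1,0)$.

For large $m$, the class $z^{(m)}=zW^{m(d'-d)}$ is represented by a product of two square-zero classes of $H^*(B)$. Its restriction to $N$ is non-zero and has the form $z'w^i$, where $z'\in H^*(N)$ does not depend on $m$. Put
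\[
\zeta=z^{(m)}V^{-\ell-m(d'-d)},\qquad b=m(d-6),\qquad c=eb(d'-d).
\]
Then $\zeta\in\Ext^1(\Sigma^cL,L)$ and $u=(g/V)^b$ maps $L$ to $\Sigma^cL$. Proposition \ref{twist} provides an invertible module, which we call $M^{(m)}$.

\begin{lemma}\label{nontrivial}
$M^{(m)}\not\simeq L$ for all large $m$.
\end{lemma}

\begin{proof}
We work over $N$. The sub-Hopf algebra $Z=E[Q_k,Q_n]$ is central in $N$, because $k\geq2$. For degree reasons $V$, $g$ and $w$ restrict on $Z$ to $v_k^e$, $v_n^e$ and $0$.

Let $K$ be the complex formed by the first few terms of the minimal injective resolution of $\F$ over $N\mm Z$. Take enough terms that $z^{(m)}$ has non-zero image in the hypercohomology $\Pi=H^*(N;K)$. Since $H^*(N;N\mm Z)=\F[v_k,v_n]$, the module $\Pi$ is finitely generated over $\F[V,g]$.

Multiplication $\mu:N\otimes Z\to N$ is a homomorphism, and $Z$ acts trivially on $K$. We obtain a split injection
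\[
\mu^*:\Pi\lra\Pi\otimes\F[v_k,v_n]
\]
compatible with products. For $y\neq0$ let $\lt(y)$ be the component of $\mu^*(y)$ of lowest cohomological degree in $\Pi$. Then $\lt(gy)=v_n^e\lt(y)$ and $\lt(Vy)=v_k^e\lt(y)$. In particular $g$ is injective on $\Pi[V^{-1}]$.

Since $\mu^*(w)=w\otimes1$, the polynomial degree of $\lt(z^{(m)})$ in $v_k$ and $v_n$ is at most the cohomological degree of $z'$. If $V^iz^{(m)}\in g^b\Pi$ for some $i$, then $v_n^{eb}$ divides $\lt(z^{(m)})$. This is impossible for large $m$. So $z^{(m)}$ is non-zero in $\Pi[V^{-1}]/g^b$.

Now regard $K$ as an object of the stable category of $N$. It is built from finitely many shifts of $N\mm Z$. If $q=P^s_t$ is a Margolis operation of $N$ other than $Q_k$ and $Q_n$, then $N\mm Z$ is free over the image of $E[P^0_t,\dots,P^s_t]$, an exterior algebra having $q$ as a generator. So $H(K,q)=0$. The fiber of a power of $g$ is $Q_n$-acyclic, so its tensor product with $K$ is a finite $Q_k$-local module. This product is unchanged on tensoring with $L$, and $V$ acts invertibly on it. Up to regrading, it follows that
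\[
\tExt_N(\F,C_i\otimes K)\cong\Pi[V^{-1}]/g^{ib}\qquad(i=1,2).
\]

Let $\rho$ be the dimension of $\Pi[V^{-1}]/g^b$ over the graded field $\F[V^{\pm1}]$. It is finite, and for $i=2$ the dimension is $2\rho$. Hence the connecting map induced by $\delta$ is zero. By Proposition \ref{twist}(3), the connecting map for $M^{(m)}\otimes C_2\otimes K$ is multiplication by $\zeta$, which we have shown to be non-zero. So $\tExt_N(\F,M^{(m)}\otimes C_2\otimes K)$ has dimension less than $2\rho$. It would have dimension $2\rho$ if $M^{(m)}$ were $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wild}]
Call two bounded-below modules of finite type \emph{$i$-close} if they become isomorphic on factoring out the elements of degree greater than $i$. Let $\|B\|$ be the top degree of $B$. By the Krull--Schmidt theorem for these finite quotients, $i$-close modules have $(i-\|B\|)$-close reduced parts.

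Let $\mathcal X$ be the set of isomorphism classes of reduced bounded-below modules of finite type. Closeness defines a complete metric on $\mathcal X$. Indeed, modules which are $i$-close for all $i$ are isomorphic, since each stage has only finitely many isomorphisms, and a Cauchy sequence converges to the inverse limit of its truncations. The map $(M,M')\mapsto(M\otimes M')^\red$ is continuous, and being $Q_k$-local is a closed condition. So the pairs of $Q_k$-local modules with $M\otimes M'\simeq L$ form a closed subset $\mathcal G\subset\mathcal X\times\mathcal X$. Projection to the first factor identifies $\mathcal G$ with a subgroup of $\Pic^{(k)}(B)$, and translations in $\mathcal G$ are continuous. By Baire's theorem, it suffices to show that the identity of $\mathcal G$ is not isolated.

Take all modules reduced. If $M$ has bottom degree $a$, then the fiber of any map $M\to\Sigma^cM$ is represented by a module $(a+c-1)$-close to $M$. Apply this to $L$ and to $M^{(m)}$, for both of which $C_1$ is such a fiber. Once $c>\|B\|$, we find that $L$, $C_1^\red$ and $M^{(m)}$ have the same bottom degree $a$. We also find that $M^{(m)}$ is $i$-close to $L$, where $i=a+c-1-\|B\|$. Thus $M^{(m)}$ converges to $L$.

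Let $a'$ be the bottom degree of the inverse of $M^{(m)}$. Tensoring with this inverse shows that it is $(i+a'-\|B\|)$-close to $L$. For large $m$ this forces $a'=a$, so the inverses also converge to $L$. By Lemma \ref{nontrivial}, the identity is a limit of other elements of $\mathcal G$.
\end{proof}

\end{document}
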